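\documentclass[a4paper,11pt]{amsart}
\usepackage{enumitem,amsmath,amssymb,amsthm}
\usepackage[margin=2.44cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{definition}[thm]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}

\title{Hamilton $2$-cycles below the Dirac threshold via random pairings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garbe and Mycroft characterised the $4$-uniform hypergraphs of minimum codegree at least $n/2-\eps n$ which have a Hamilton $2$-cycle. We give a short proof of their theorem. We pair up the vertices at random, after which it remains to find a Hamilton cycle or path in an ordinary graph. The proof uses neither absorption nor regularity, and the only result it quotes is the Azuma--Hoeffding inequality.
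\end{abstract}

\maketitle

\section{Introduction}

By Dirac's theorem~\cite{Dirac}, minimum degree $n/2$ forces a Hamilton cycle in a graph of order $n\geq 3$. Much effort has gone into finding the corresponding thresholds for hypergraphs. This paper concerns a case in which more is known, since the Hamiltonian hypergraphs can be described exactly even some way below the threshold.

A \emph{$4$-graph} $H$ has a vertex set $V(H)$ and a set $E(H)$ of edges, each a set of four vertices. Its \emph{minimum codegree} $\delta(H)$ is the largest $d$ such that any three vertices lie together in at least $d$ edges. A \emph{Hamilton $2$-cycle} in $H$ is given by a partition of $V(H)$ into pairs, cyclically ordered so that the union of any two consecutive pairs is an edge.

\subsection{Previous work}
A theorem of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} implies that minimum codegree $n/2+o(n)$ forces a Hamilton $2$-cycle in a $4$-graph of even order $n$. Garbe and Mycroft showed that slightly below $n/2$ the only obstructions come from bipartitions of the vertex set. The terms in their theorem are defined in Section~\ref{sec:good}.

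\begin{thm}[{\cite[Theorem 1.3]{GM}}]\label{main}
There are $\eps>0$ and $n_0$ with the following property. A $4$-graph $H$ of even order $n\geq n_0$ with $\delta(H)\geq n/2-\eps n$ has a Hamilton $2$-cycle if and only if all bipartitions of $V(H)$ are even-good and odd-good.
\end{thm}

From this they deduced the exact codegree threshold and a polynomial-time decision algorithm. Their proof has three cases. The non-extremal case uses the absorbing method, with a connecting lemma, a reservoir lemma, an absorbing lemma and a long cycle lemma. Each of the two extremal cases has its own classification of vertices, pairs and triples, and its own construction of a spanning path.

H\`an, Han and Zhao~\cite{HHZ} later treated the non-extremal case for Hamilton $(k/2)$-cycles in every even uniformity $k\geq4$, using absorption and weak regularity. Their extremal case is for $k\geq 6$ and for degrees above the threshold. We know of no other proof of Theorem~\ref{main}.

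\subsection{New results}
Our contribution is a short and elementary proof of Theorem~\ref{main}. Take a random partition $M$ of $V(H)$ into pairs, and join two pairs if their union is an edge. The resulting graph almost satisfies Dirac's condition. If it is not Hamiltonian, then it has two sets of about half its vertices with no edges between them. By comparing two ways of splitting a $4$-set into pairs, we deduce that $H$ contains almost all even $4$-sets, or almost all odd $4$-sets, of some bipartition. This argument replaces all four lemmas of the absorbing method. In the remaining case we correct the parity with a path of bounded length, and a second random pairing completes this path to a Hamilton cycle. One completion lemma serves for both parities.

Several ingredients come from earlier work. Frieze and Krivelevich~\cite{FK} used random partitions to reduce Hamilton $(k/2)$-cycles to Hamilton cycles of graphs in random and pseudorandom hypergraphs. The same reduction is used above the Dirac threshold by Sun~\cite[Section 4.1]{Sun}, who credits it to Lang and Sanhueza-Matamala. Our point is that it still works below the threshold, where it yields the exact characterisation. The idea of recovering a bipartition from the graph on pairs appears in work of Treglown and Zhao~\cite{TZ} and in~\cite{HHZ}. Our two lemmas on graphs are versions of classical arguments of Dirac~\cite{Dirac}, Ore~\cite{Ore}, and Bondy and Chv\'atal~\cite{BC}. From~\cite{GM} we keep the proof of necessity, the relocation of atypical vertices, the notion of a medium pair, and the plan of correcting parity by a short path. All of these are proved here in the form we need.

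\subsection{Organisation of the paper}
Section~\ref{sec:defs} contains the definitions. In Section~\ref{sec:proof} we reduce Theorem~\ref{main} to two lemmas, which are proved in Sections~\ref{sec:nonext} and~\ref{sec:ext}. Section~\ref{sec:remarks} contains some final remarks.

\section{The terms of the characterisation}\label{sec:defs}

\subsection{Notation}
Let $H$ be a $4$-graph with vertex set $V$ of even size $n$. We write $xy$ for the pair $\{x,y\}$. A set $R$ of pairs is also viewed as a graph on $V$, with complement $\overline R$. For sets $R,S$ of pairs, $e(R,S)$ is the number of $(p,q)\in R\times S$ with $p\cup q\in E(H)$.

A \emph{path} in $H$ is a sequence $p_0p_1\dots p_k$ of disjoint pairs, with $k\geq1$, in which each $p_{i-1}\cup p_i$ is an edge. Its \emph{length} is $k$ and its \emph{ends} are $p_0$ and $p_k$. A Hamilton cycle in $H$ always means a Hamilton $2$-cycle.

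Given a bipartition $\{A,B\}$ of $V$, the \emph{type} $t(X)\in\{0,1\}$ of a set $X\subseteq V$ is the parity of $|X\cap A|$. Pairs of type $0$ are \emph{connate} and pairs of type $1$ are \emph{split}. Similarly, $4$-sets of type $0$ are \emph{even} and those of type $1$ are \emph{odd}.

\subsection{Even-good and odd-good bipartitions}\label{sec:good}

\begin{definition}\label{def:good}
The bipartition $\{A,B\}$ is \emph{even-good} if one of the following holds:
\begin{enumerate}[label=(\roman*),noitemsep]
\item $|A|$ is even or $|A|=|B|$;
\item some two odd edges are disjoint or intersect in a split pair;
\item $|A|=|B|+2$ and some two odd edges intersect in a pair contained in $A$;
\item $|B|=|A|+2$ and some two odd edges intersect in a pair contained in $B$.
\end{enumerate}
Define $r\in\{0,1,2,3\}$ by $r\equiv n/2-2|A|\pmod 4$. The bipartition is \emph{odd-good} if one of the following holds:
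\begin{enumerate}[label=(\roman*),noitemsep,start=5]
\item there is a (possibly empty) family of vertex-disjoint paths of even edges with total length at least $r$;
\item $r=3$ and some edge has exactly two vertices in $A$.
\end{enumerate}
\end{definition}

This is \cite[Definition 2.1]{GM} with its last four cases merged. Those cases are listed there according to $m=n\bmod 8$ and $d=(|A|-|B|)\bmod 4$. As $r\equiv -m/2-d\pmod 4$, they are, in order, the cases $r=0,1,2,3$.

The meaning of $r$ is as follows. Let the \emph{weight} of a linear or cyclic sequence of pairs be the sum of $1-t(p)-t(q)$ over all consecutive pairs $p,q$. Thus two connate pairs contribute $1$, two split pairs contribute $-1$, and pairs with odd union contribute $0$. Then
\begin{equation}\label{eq:weight}
\text{a cyclic sequence of $n/2$ pairs, of which $\ell$ are split, has weight $n/2-2\ell$.}
\end{equation}
In a Hamilton cycle $\ell\equiv|A|\pmod 2$, so the weight is congruent to $r$ modulo $4$.

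\subsection{Random pairings}\label{sec:random}
Let $M_0$ be a partition of a set $W\subseteq V$ into pairs. Let $\pi$ be chosen uniformly from all permutations of $W$, or from those which preserve each class of a given bipartition, and put $M=\pi(M_0)$. Suppose that $f(M)$ changes by at most $L$ when two vertices are exchanged. The Azuma--Hoeffding inequality, applied by exposing the values of $\pi$ in turn (see~\cite[Section 3.2]{McD}), gives
\[
\mathbb P\big(|f(M)-\mathbb Ef(M)|\geq Ln^{2/3}\big)\leq 2\exp(-n^{1/3}/2).
\]
We use this when $f$ counts the members of $M$ in a given set, so that $L\leq2$, and when $f$ counts the members of $M\times M$ in a given set, so that $L=O(n)$. Given polynomially many such counts, a union bound yields a single $M$ for which all of them are within $o(n)$, respectively $o(n^2)$, of their expectations.

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

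We first prove necessity, which needs no degree condition.

\begin{prop}\label{necessity}
If $H$ has a Hamilton cycle and $n\geq10$, then each bipartition $\{A,B\}$ of $V$ is even-good and odd-good.
\end{prop}

\begin{proof}
Along the cycle the type of the pairs changes exactly at the odd edges, so the number of these is even. If there are none, then all pairs are connate or all are split, and (i) holds. If two of them are disjoint, then (ii) holds. Otherwise there are exactly two, and they meet in a pair $p$ which is the only pair of its type in the cycle. Then (ii), (iii) or (iv) holds, according as $p$ is split, lies in $A$ or lies in $B$.

If the cycle has at least $r$ even edges, then any $r$ of them give (v). Otherwise its weight is less than $r$ in absolute value and congruent to $r$ modulo $4$. So $r=3$ and the weight is $-1$. Hence two split pairs are consecutive, which gives (vi).
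\end{proof}

For sufficiency we consider a sequence of counterexamples, so we work in the following setting.

\begin{setup}\label{setup}
The $4$-graph $H$ runs through a sequence in which the order $n$ is even and tends to infinity, and $\delta(H)\geq n/2-o(n)$.
\end{setup}

Asymptotic notation refers to this sequence and is uniform over vertices and pairs. `Almost all' means all but a proportion $o(1)$, and statements are made for large $n$. Double counting shows that
\begin{equation}\label{eq:deg}
\text{each pair lies in at least $(\tfrac14-o(1))n^2$ edges, and each vertex in at least $(\tfrac1{12}-o(1))n^3$.}
\end{equation}
We call the sequence \emph{extremal} if there are $\sigma\in\{0,1\}$ and bipartitions $\{A,B\}$ with $|A|=n/2+o(n)$ such that almost all $4$-sets of type $\sigma$ are edges. Unlike in~\cite{GM}, there may be any number of edges of the other type.

\begin{lemma}\label{nonextremal}
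Assume Setup~\ref{setup}. If no member of the sequence has a Hamilton cycle, then some subsequence is extremal.
\end{lemma}

\begin{lemma}\label{extremal}
Assume Setup~\ref{setup}. If the sequence is extremal and all bipartitions of $V$ are even-good and odd-good, then $H$ has a Hamilton cycle for large $n$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Necessity is Proposition~\ref{necessity}. If sufficiency failed for every choice of $\eps$ and $n_0$, then there would be a sequence as in Setup~\ref{setup} whose members have no Hamilton cycle, although all their bipartitions are even-good and odd-good. By Lemma~\ref{nonextremal} it would have an extremal subsequence, contradicting Lemma~\ref{extremal}.
\end{proof}

\section{Hamilton cycles from random pairings: non-extremal case}\label{sec:nonext}

\subsection{A stability lemma for graphs}
We need the following form of Dirac's argument.

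\begin{lemma}\label{dirac}
Let $G$ be a non-Hamiltonian graph of order $N$ with minimum degree at least $d$, where $2\leq d\leq N/2$. Then there are sets $X,Y\subseteq V(G)$, either equal or disjoint and each of size at least $3d-N$, such that no edge has one end in $X$ and the other in $Y$.
\end{lemma}

\begin{proof}
Note that $d\geq 3d-N$. If $G$ is disconnected, take two components. Otherwise let $v_1\dots v_k$ be a longest path. No cycle has the same vertex set, as such a cycle would be Hamiltonian or would extend to a longer path. So the subsets $I=\{i:v_1v_{i+1}\in E(G)\}$ and $J=\{j:v_jv_k\in E(G)\}$ of $\{1,\dots,k-1\}$ are disjoint. Each has size at least $d$.

If $\max I<\min J$, take $X=\{v_i:i\in I\}$ and $Y=\{v_{j+1}:j\in J\}$. Indeed, an edge $v_iv_{j+1}$ would close the path $v_i\dots v_1v_{i+1}\dots v_jv_k\dots v_{j+1}$ into a cycle.

Otherwise choose $j\in J$ and $i\in I$ with $j<i$ and $i-j$ minimal. No element of $I\cup J$ lies strictly between them, so the cycle $v_1\dots v_jv_k\dots v_{i+1}$ has $j+k-i\geq|I\cup J|\geq 2d$ vertices. Now take a longest cycle and a vertex $v$ outside it. Then $v$ has at least $d-(N-2d)$ neighbours on the cycle. Their successors form an independent set, as otherwise there is a longer cycle through $v$. Take this set as both $X$ and $Y$.
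\end{proof}

\subsection{Proof of Lemma~\ref{nonextremal}}
We first apply Lemma~\ref{dirac} to a random pairing, and then read off the bipartition.

\begin{proof}[Proof of Lemma~\ref{nonextremal}]
For each pair $p$ let $R_p$ be the set of pairs $q$ with $p\cup q\notin E(H)$. By the codegree condition, each vertex outside $p$ has degree at most $n/2+o(n)$ in $R_p$. In particular $|R_p|\leq n^2/4+o(n^2)$.

A uniformly random partition $M$ of $V$ into pairs contains a given pair with probability $1/(n-1)$, and two given disjoint pairs with probability $1/((n-1)(n-3))$. By Section~\ref{sec:random} we may fix $M$ so that for every $p$ and both $S\in\{R_p,\overline{R_p}\}$ we have
\begin{equation}\label{eq:sample}
|R_p\cap M|=\frac{|R_p|}{n}+o(n),\qquad e(R_p\cap M,S\cap M)=\frac{e(R_p,S)}{n^2}+o(n^2).
\end{equation}
Join two members of $M$ if their union is an edge of $H$. This graph has $n/2$ vertices and is not Hamiltonian. Since $|R_p\cap M|\leq n/4+o(n)$, its minimum degree is at least $n/4-o(n)$. So Lemma~\ref{dirac} gives sets $X,Y\subseteq M$, equal or disjoint and of size at least $n/4-o(n)$, with $e(X,Y)=0$. Passing to a subsequence, we may assume that they are always equal or always disjoint.

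Fix $p\in Y$ and put $R=R_p$. Then $X\subseteq R\cap M$, so these two sets differ in $o(n)$ members and $|R|=n^2/4+o(n^2)$. By the upper bound on the degrees in $R$, it follows that almost all vertices have degree $n/2+o(n)$ in $R$. Put $S=R$ if $X=Y$, and $S=\overline R$ otherwise. In both cases $S\cap M$ and $Y$ differ in $o(n)$ members, so \eqref{eq:sample} gives $e(R,S)=o(n^4)$.

Both $\overline R$ and $\overline S$ have size $n^2/4+o(n^2)$, so \eqref{eq:deg} now gives $e(R,\overline S)\geq|R||\overline S|-o(n^4)$ and $e(\overline R,S)\geq|\overline R||S|-o(n^4)$. In other words,
\begin{equation}\label{eq:pattern}
\begin{gathered}
\text{almost all members of $R\times\overline S$ and of $\overline R\times S$ form edges,}\\
\text{and almost no members of $R\times S$ do.}
\end{gathered}
\end{equation}
Apply this to the two splittings $(wx,yz)$ and $(wy,xz)$ of one $4$-set. For almost all $(w,x,y,z)\in V^4$ with $wx,wy\in R$, each of the statements $yz\in S$ and $xz\in S$ is equivalent to $\{w,x,y,z\}\notin E(H)$. Since $S\in\{R,\overline R\}$, almost all $(w,x,y,z)\in V^4$ therefore satisfy
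\begin{equation}\label{eq:twins}
wx,wy\in R\quad\Longrightarrow\quad(xz\in R\iff yz\in R).
\end{equation}

By averaging we can fix $w$ and $y$, adjacent in $R$ and both of degree $n/2+o(n)$, such that \eqref{eq:twins} holds for almost all $(x,z)$. Let $A$ and $Z$ be the neighbourhoods in $R$ of $w$ and $y$ respectively, and let $B=V\sm A$. Then for almost all $(x,z)\in A\times V$ we have $xz\in R$ if and only if $z\in Z$. When $x\in A\cap Z$ and $z\in A\sm Z$, this equivalence fails for one of $(x,z)$ and $(z,x)$. So $|A\cap Z||A\sm Z|=o(n^2)$, and $Z$ differs from $A$ or from $B$ in $o(n)$ vertices.

Hence one of $R$ and $\overline R$ contains almost all split pairs. Comparing sizes, we see that up to $o(n^2)$ pairs $\{R,\overline R\}$ is the partition into split and connate pairs. By \eqref{eq:pattern}, almost all odd $4$-sets are edges if $S=R$, and almost all even $4$-sets are edges if $S=\overline R$.
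\end{proof}

\section{Hamilton cycles from random pairings: extremal case}\label{sec:ext}

Throughout this section we assume Setup~\ref{setup}, and that the sequence is extremal with respect to $\sigma$ and $\{A,B\}$. We call a $4$-set \emph{proper} if it has type $\sigma$, and \emph{improper} otherwise.

\subsection{Medium pairs}
Each pair lies in $(\frac14+o(1))n^2$ $4$-sets of each type, and each vertex in $(\frac1{12}+o(1))n^3$. So only $o(n)$ vertices lie in fewer than $n^3/24$ proper edges, and by \eqref{eq:deg} each of these lies in at least $(\frac1{24}-o(1))n^3$ improper edges. Move all these vertices to the opposite class. For any vertex $v$, only $o(n^3)$ of the $4$-sets containing $v$ contain a moved vertex other than $v$. Therefore, for the new bipartition,
\begin{equation}\label{eq:proper}
\text{every vertex lies in at least $(\tfrac1{24}-o(1))n^3$ proper edges.}
\end{equation}
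From now on $\{A,B\}$ denotes the new bipartition. We still have $|A|=n/2+o(n)$, and almost all proper $4$-sets are still edges.

A pair is \emph{medium} if it lies in at least $n^2/1000$ proper edges, and \emph{bad} otherwise. Almost all pairs are medium, since a bad pair lies in $\Omega(n^2)$ proper non-edges. Part (b) below adapts \cite[Proposition 6.5]{GM}.

\begin{prop}\label{medium}
Let $U$ be a set of at most $100$ vertices.
\begin{enumerate}[label=(\alph*)]
\item Every vertex lies in at least $n/13$ medium pairs of each type.
\item If $xy$ is bad and $\tau\in\{0,1\}$, then there is an improper edge $\{x,y,u,w\}$ with $u,w\notin U$ such that $xu$, $yw$ and $uw$ are medium and $t(xu)=\tau$.
\item Let $p,q$ be disjoint medium pairs, and let $k\in\{3,4\}$ satisfy $t(p)+t(q)\equiv k\sigma\pmod 2$. Then there is a path of $k$ proper edges from $p$ to $q$ whose inner pairs avoid $U$.
\end{enumerate}
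\end{prop}

\begin{proof}
(a) Fix a vertex $v$ and a class $C\in\{A,B\}$, and suppose that $vu$ is medium for $m$ vertices $u\in C$. Only $(\frac1{48}+o(1))n^3$ triples avoid $C$. So by \eqref{eq:proper} at least $(\frac1{48}-o(1))n^3$ proper edges contain $v$ and a further vertex of $C$. The number of such edges is at most $m(\frac14+o(1))n^2+|C|n^2/1000$. Hence $m\geq(\frac1{12}-\frac1{500}-o(1))n\geq n/13$.

(b) By (a), at least $(\frac1{338}-o(1))n^2$ pairs avoiding $U\cup xy$ can be written as $uw$ so that $xu$ and $yw$ are medium, $t(xu)=\tau$, and $\{x,y,u,w\}$ is improper. Only $o(n^2)$ of them are bad. As $xy$ is bad, \eqref{eq:deg} shows that it lies in at most $(\frac1{1000}+o(1))n^2$ improper non-edges. So some choice of $uw$ works.

(c) Choose pairs $p_1$ and $p_{k-1}$ which form proper edges with $p$ and $q$ respectively. If $k=4$, also choose any pair $p_2$ of the same type as $p$. Of these $\Omega(n^{2k-2})$ choices, only $O(n^{2k-3})$ repeat a vertex or use a vertex of $U$. For the others, all unions of consecutive pairs in $pp_1\dots p_{k-1}q$ are proper, and in only $o(n^{2k-2})$ cases is one of them a non-edge.
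\end{proof}

\subsection{Completing a short path}
The next lemma is the usual closure argument for graphs.

\begin{lemma}\label{closure}
Let $F$ be a complete or complete bipartite graph, and let $G$ be a spanning subgraph of $F$. Suppose for some $D\geq0$ that $G$ has minimum degree at least $D+2$ and misses at most $D^2/2$ edges of $F$. If $F$ has a Hamilton path with ends $p$ and $q$, then so does $G$.
\end{lemma}

\begin{proof}
We use induction on the number of missing edges, and may assume that it is positive. Some missing edge $uv$ has an end $u$ which lies in at most $D$ missing edges, as otherwise more than $D^2/2$ edges would be missing. By induction $G+uv$ has a Hamilton path with ends $p$ and $q$, and we may assume that it uses $uv$. Orient it so that $u=v^+$, where $w^+$ denotes the successor of $w$.

At least $D+1$ neighbours $w$ of $v$ in $G$ have a successor, and all these successors are adjacent to $u$ in $F$. So $uw^+\in E(G)$ for one such $w$. Replace the edges $vu$ and $ww^+$ of the path by $vw$ and $uw^+$.
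\end{proof}

Call a path in $H$ \emph{completable} if it has at most $20$ pairs, its ends are medium, and it can be extended to a Hamilton cycle on $V$ by adding proper $4$-sets, which need not be edges of $H$.

\begin{lemma}[Completion lemma]\label{completion}
If $H$ has a completable path, then $H$ has a Hamilton cycle.
\end{lemma}

\begin{proof}
Let $P$ be the path, let $p$ and $q$ be its ends, and let $pp_1\dots p_mq$ be the sequence which closes it using proper $4$-sets. The types along this sequence are constant if $\sigma=0$ and alternate if $\sigma=1$. Call a pair \emph{relevant} if its type occurs in the sequence, and put $M_0=\{p_1,\dots,p_m\}$. If split pairs are relevant, then $M_0$ contains $\Omega(n)$ of them. If connate pairs are relevant, then $M_0$ contains $\Omega(n)$ of them in each class, because $|A|-|B|=o(n)$.

Let $M=\pi(M_0)$, where $\pi$ is a uniformly random permutation of $V\sm V(P)$ preserving the two classes. Each relevant pair avoiding $V(P)$ lies in $M$ with probability $\Theta(1/n)$, and two given distinct pairs lie in $M$ with probability $O(1/n^2)$. By Section~\ref{sec:random} we may fix $M$ with the following properties.
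\begin{enumerate}[label=(\Alph*)]
\item Only $o(n)$ members of $M$ are bad, and only $o(n^2)$ proper unions of two members of $M$ are non-edges.
\item Every relevant medium pair forms a proper edge with $\Omega(n)$ members of $M$.
\item For every relevant pair $xy$, there are $\Omega(n)$ pairs $uw\in M$ disjoint from $xy$ such that $xu$ and $yw$ are medium and have the same type as $xy$.
\end{enumerate}
For (B), note that a pair which forms a proper edge with a relevant pair is itself relevant. For (C), Proposition~\ref{medium}(a) gives $\Omega(n^2)$ candidates $uw$, and these have the same type as $xy$, so are relevant.

While $M$ contains a bad pair $xy$, take $uw\in M$ as in (C) and replace $xy,uw$ by $xu,yw$. Each step reduces the number of bad pairs and preserves the number of pairs of each type. So only $o(n)$ members of $M$ are ever changed, and (A)--(C) remain true throughout. At the end every member of $M$ is medium.

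Define graphs $F$ and $G$ on $M\cup\{p,q\}$ by joining two pairs in $F$ if their union is proper, and in $G$ if it is a proper edge. Then $F$ is complete or complete bipartite. It has a Hamilton path from $p$ to $q$, since $M$ and $M_0$ have equally many pairs of each type. By (A) and (B), $G$ misses $o(n^2)$ edges of $F$ and has minimum degree $\Omega(n)$. So Lemma~\ref{closure} gives a Hamilton path of $G$ from $p$ to $q$. Together with $P$ it forms a Hamilton cycle in $H$.
\end{proof}

\subsection{Proof of Lemma~\ref{extremal}}
It remains to find a completable path. We use two observations for both values of $\sigma$. First, almost all pairs are medium and almost all proper $4$-sets are edges. So there is a path of length one consisting of medium pairs of any two prescribed types with sum $\sigma$ modulo $2$. Second, two applications of Proposition~\ref{medium}(b) show that
\begin{equation}\label{eq:bad}
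\text{every bad pair $p$ lies in a path $qpq'$ of two improper edges with medium ends.}
\end{equation}
Every path constructed below has at most $12$ pairs.

\begin{proof}[Proof of Lemma~\ref{extremal}]
By Lemma~\ref{completion} it suffices to find a completable path.

\medskip\noindent\textbf{Case A: $\sigma=0$.}
A path $P$ with at most $20$ pairs and medium ends is completable if
\begin{enumerate}[label=(E\arabic*),noitemsep]
\item its ends are connate and $|A\sm V(P)|$ is even, or
\item its ends are split and $|A\sm V(P)|=|B\sm V(P)|$.
\end{enumerate}
Indeed, the remaining vertices can then be divided into pairs of the same type as the ends.

We use that $\{A,B\}$ is even-good. If Definition~\ref{def:good}(i) holds, then a path of length one gives (E1) or (E2). So assume that $|A|$ is odd. If some split pair is bad, then the path in \eqref{eq:bad} satisfies (E1). So assume that all split pairs are medium. If (iii) or (iv) holds, then the two odd edges form a path satisfying (E2).

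This leaves (ii). Write the two odd edges as $e=p\cup s$ and $e'=p'\cup s'$, with $p,p'$ connate and $s,s'$ split, where $e\cap e'$ is either empty or equal to $s=s'$. If $p=xy$ is bad, apply Proposition~\ref{medium}(b) with $\tau=0$ and $U=e'$, and replace $p,s$ by $xu,yw$. The new odd edge $e$ is disjoint from $e'$, and the new $p$ is medium. Then treat $p'$ in the same way. So we may assume that $p$ and $p'$ are medium.

If $s=s'$, take the path $psp'$. Otherwise Proposition~\ref{medium}(c) with $k=4$ gives a path $pss_1s_2s_3s'p'$ with five split pairs. Either path has an odd number of vertices in $A$, and so satisfies (E1).

\medskip\noindent\textbf{Case B: $\sigma=1$.}
We claim that a path $P$ with at most $20$ pairs and medium ends is completable if its weight $\omega$ is congruent to $r$ modulo $4$. Continue the sequence of types of $P$, changing type at every step, until it has $n/2$ terms. Let $\ell$ of these terms equal $1$. Reading the sequence cyclically, \eqref{eq:weight} gives $n/2-2\ell=\omega+\eta$, where $\eta\in\{-1,0,1\}$ is contributed by the step from the last term to the first. Hence $\eta\equiv 2(|A|-\ell)\pmod 4$. So $\eta=0$, meaning that this step also changes type, and $\ell\equiv|A|\equiv|B|\pmod 2$. Since $\ell=n/4+O(1)$, we can choose disjoint split pairs outside $P$ to bring the number of split pairs up to $\ell$. An even number of vertices remains in each class, and we divide these into connate pairs. Arranging the new pairs according to the sequence of types proves the claim.

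If $r=0$, then a proper edge consisting of two medium pairs suffices, so assume that $r\neq0$. Suppose that some pair $xy$ is bad. Proposition~\ref{medium}(b) gives a path consisting of the medium pairs $xu$ and $yw$, of weight $1$ if $\tau=0$ and $-1$ if $\tau=1$. The path in \eqref{eq:bad} has weight $\pm2$. One of these three paths is completable. So assume that all pairs are medium.

We now use that $\{A,B\}$ is odd-good. If Definition~\ref{def:good}(vi) holds, then its edge, written as two split pairs, has weight $-1\equiv r$. Otherwise (v) gives vertex-disjoint paths of even edges, which we may take to have total length exactly $r$. Within each path all pairs have the same type, and we write each path of length one as two connate pairs. If all the pairs are connate, then the total weight is $r$. If not, then some path of length at least two consists of split pairs. As (vi) fails, this forces $r=2$, and the total weight is $-2\equiv r$.

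Finally, join these at most three paths into one by Proposition~\ref{medium}(c), taking $k=3$ for ends of different types and $k=4$ for ends of the same type. The new edges are odd, so they add no weight, and the resulting path is completable.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The exact codegree threshold and the polynomial-time decision algorithm of Garbe and Mycroft \cite[Corollaries 1.4 and 2.3]{GM} depend only on the statement of Theorem~\ref{main}, so they too can now be obtained without absorption. We have not considered their algorithm for constructing the cycle, or their hardness result for tight cycles.

Garbe and Mycroft conjectured that the characterisation remains valid for $\delta(H)\geq n/3$. Our argument does not reach this far. In particular, \eqref{eq:pattern} relies on every pair forming an edge with nearly half of all pairs.

\end{document}
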